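\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title{A short proof of the hydrodynamic limit for super-quadratic conservative spin systems in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fathi and Menz on the hydrodynamic limit of Kawasaki dynamics with a non-convex super-quadratic potential and a random chemical potential. We use no logarithmic Sobolev inequality, spectral gap, local limit theorem or compactness argument. Their place is taken by one integration by parts, against an explicit vector field built from the Stein kernel of the single-site measure. The proof also gives an almost sure rate $\sqrt{\log N/N}$ for the mean square $H^{-1}$ distance to the solution of the hydrodynamic equation. A modification of the vector field removes the growth assumption on the potential.

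\medskip
{\footnotesize\noindent\emph{MSC:} Primary 60K35; secondary 60J60, 82C22.\\
\emph{Keywords:} Hydrodynamic limit; Kawasaki dynamics; Random field; Stein kernel.}
\end{abstract}

\tableofcontents

\section{Introduction and Background}

The subject of this paper is the main result of [FM], Theorem 2.7 there. It says that a conservative system of unbounded spins in a random field follows a nonlinear heat equation at large scales, provided the initial data have entropy of order $N$ and a macroscopic profile. We prove it by a direct argument, together with a rate of convergence.

\subsection{Hydrodynamic limits}

Without a random field, the hydrodynamic limit for such systems goes back to [Fr]. The entropy method of [GPV] and the relative entropy method of [Y] were both developed on this model. For convex potentials, estimates in the $H^{-1}$ norm were used in [CY]. The two-scale approach of [GOVW] gives such estimates for bounded perturbations of a quadratic potential. It relies on a uniform logarithmic Sobolev inequality and on the convexity of a coarse-grained Hamiltonian.

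In [FM], this approach was extended to super-quadratic potentials and random fields. The proof requires a recursive covariance estimate, a logarithmic Sobolev inequality extending that of [MO], and a local Cram\'er theorem with two derivatives. A compactness argument then leads from the coarse-grained dynamics to the limiting equation, and gives no rate for that step.

Later work has gone in several directions. In [DMOW], a two-scale argument with splines gives the rate $N^{-2/3}$ for perturbations of a quadratic potential without disorder; in that case it is better than our rate. Finite-range interactions are treated in [KMN]. A consistency-stability method was announced in [MM], for data close to a local Gibbs state with a $C^3$ profile, again without disorder.

\subsection{The Stein kernel}

As in [GOVW], we differentiate the mean square $H^{-1}$ distance to a deterministic profile. The main term in the derivative is the expectation of $-\frac1N\langle y,w\rangle$. Here $y$ is the deviation of the spins from their local equilibrium means, and $w$ is a vector which, by the bound on entropy production, varies slowly along the lattice. We may therefore replace $y$ by a vector field $W$ that has the same sum as $y$ over each mesoscopic block.

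The coarse-graining of [GOVW] corresponds to sharing this sum equally between the sites of a block. We share it in proportion to the Stein kernels of the single-site measures. With this choice, integrating $\langle W,w\rangle$ by parts produces a square, up to a bounded error per block. The only input is a pointwise estimate on a function of one real variable.

The Stein kernel comes from [St], and a modern account, with the upper bound for uniformly convex potentials, can be found in [Sa]. Our way of passing from convex to perturbed convex potentials follows the proof of the asymmetric Brascamp--Lieb inequality in [MO]. Integration by parts against a vector field with a prescribed projection is also the basis of the variational formula for Fisher information in [ABBN]. We do not know of an earlier use of Stein kernels for hydrodynamic limits.

We do not reprove Theorems 2.5 and 2.6 of [FM], namely the logarithmic Sobolev inequality and the comparison with the coarse-grained dynamics, since our argument bypasses them. The outside results we use are the entropy dissipation inequality for a reversible diffusion, the existence of gradient flows of convex functions on a Hilbert space, and Hoeffding's inequality.

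Section 2 describes the model and states the results. The integration by parts is carried out in Section 3, and the hydrodynamic limit is deduced in Section 4. Appendix A deals with potentials of arbitrary growth.

\bigskip
{\Large\textbf{Notations}}

\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm. Lattice indices are taken modulo $N$, and $N\ge3$.
\item $\Ent(F|\mu)=\int\log\frac{dF}{d\mu}\,dF$ is the relative entropy, and $\osc g=\sup g-\inf g$.
\item $H^{-1}$ is the Hilbert space of distributions of mean zero on $\T=\R/\mathbb Z$ whose primitives are in $L^2$. The norm is the $L^2$ distance from a primitive to the constants.
\item $\E$ denotes expectation over the random field only.
\item $C$ denotes positive constants that depend on the data of the problem, but never on $N$, on $t\in[0,T]$ or on the realization of the field. In Section 3 they depend only on the potential.
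\end{itemize}

\section{Framework and Main Results}

\subsection{Microscopic and macroscopic dynamics}

The single-site potential $\psi\in C^2(\R)$ is assumed to satisfy
\begin{equation}\label{convex}
\psi=\psi_c+\delta\psi,\qquad \psi_c''\ge\lambda>0,\qquad \|\delta\psi\|_{C^2}<\infty,
\end{equation}
and, for some $p\ge2$ and $c_1,c_2>0$,
\begin{equation}\label{growth}
c_1(1+|x|^{p-2})\le\psi_c''(x)\le c_2(1+|x|^{p-2}).
\end{equation}
We write $q=p/(p-1)$.

\begin{rmq}
In [FM], condition \eqref{growth} is printed with $\psi_c$ in place of $\psi_c''$, but it is used there as a bound on $\psi_c''$. Theorem \ref{general} below covers the printed version as well.
\end{rmq}

Let $(a_r)_{r\in\mathbb Q}$ be iid random variables with values in $[-L,L]$, where $L>0$. At system size $N$, we abbreviate $a_{i/N}$ to $a_i$ and set
\[
X_N=\Big\{x\in\R^N:\sum_{i=1}^Nx_i=0\Big\},\qquad
H(x)=\sum_{i=1}^N\big(\psi(x_i)+a_ix_i\big),\qquad
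\mu_{N,a}=\frac{e^{-H}}{Z_a}\,dx,
\]
where $dx$ is the Lebesgue measure on $X_N$. We usually write $\mu$ for $\mu_{N,a}$, and $\mu_{N,0}$ is the measure with zero field. Gradients of densities, and divergences, are taken in $X_N$. The step function equal to $x_i$ on $(\frac{i-1}N,\frac iN]$ is denoted by $\bar x$.

Let $(Ax)_i=N^2(2x_i-x_{i+1}-x_{i-1})$. The Kawasaki dynamics is the diffusion
\[
dX_t=-A\nabla H(X_t)\,dt+\sqrt{2A}\,dB_t
\]
on $X_N$, which is reversible for $\mu$. We write $f_t\mu$ for its law at time $t$, and use two standard facts, valid when $\Ent(f_0\mu|\mu)<\infty$. First, $\sqrt{f_t}\in H^1(\mu)$ for almost every $t$, and
\begin{equation}\label{dissipation}
\Ent(f_t\mu|\mu)+\int_0^t\!\!\int\langle A\nabla\log f_s,\nabla\log f_s\rangle f_s\,d\mu\,ds\le\Ent(f_0\mu|\mu).
\end{equation}
For $f_0$ bounded away from $0$ and $\infty$ this is de Bruijn's identity [BGL, Section 5.2], and the general case follows by truncation and lower semicontinuity. Second, for $\xi\in C_c^\infty(X_N)$ we have, in time-integrated form,
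\begin{equation}\label{FP}
\frac d{dt}\int\xi f_t\,d\mu=-\int\langle\nabla\xi,A\nabla f_t\rangle\,d\mu.
\end{equation}

Let $m(s)$ be the mean of the probability measure on $\R$ proportional to $e^{sx-\psi(x)}dx$. The derivative $m'(s)$ is its variance, and $m$ is an increasing bijection of $\R$. With $a$ distributed as the $a_r$, define
\[
\Lambda(s)=\E\log\int_\R e^{(s-a)x-\psi(x)}dx,\qquad
\tilde\varphi(\rho)=\sup_{s\in\R}\{s\rho-\Lambda(s)\},\qquad
\tilde m(s)=\E\,m(s-a).
\]
Since $\tilde m=\Lambda'$, the functions $\tilde m$ and $\tilde\varphi'$ are inverse to each other. The hydrodynamic equation is
\begin{equation}\label{PDE}
\partial_t\zeta=\partial_\theta^2\,\tilde\varphi'(\zeta),\qquad\zeta(0)=\zeta_0,
\end{equation}
and we use the notion of solution of [FM].

\begin{defn}\label{weak}
A weak solution of \eqref{PDE} on $[0,T]$ is a function $\zeta\in L^\infty_tL^p_\theta$ of spatial mean zero such that $\partial_t\zeta\in L^2_tH^{-1}_\theta$, $\tilde\varphi'(\zeta)\in L^\infty_tL^q_\theta$, $\zeta(0)=\zeta_0$ and, for almost every $t$,
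\begin{equation}\label{weakform}
\langle\xi,\partial_t\zeta\rangle_{H^{-1}}=-\int_\T\xi\,\tilde\varphi'(\zeta)\,d\theta\qquad\text{for all $\xi\in L^2$ of mean zero.}
\end{equation}
\end{defn}

\subsection{A monotonicity estimate}

For $v\in\R^N$ and $x\in X_N$, set
\[
|v|_0^2=\frac1N|v|^2,\qquad
|v|_1^2=\frac1N\langle Av,v\rangle=N\sum_i(v_{i+1}-v_i)^2,\qquad
|x|_{-1}^2=\frac1N\langle A^{-1}x,x\rangle,
\]
so that $\frac1N|\langle x,v\rangle|\le|x|_{-1}|v|_1$. In terms of the partial sums $I_k(v)=\frac1N\sum_{i=1}^kv_i$,
\begin{equation}\label{partial}
|x|_{-1}^2=\min_{c\in\R}\frac1N\sum_{k=1}^N\big(I_k(x)-c\big)^2.
\end{equation}
Indeed, if $x=Av$, then $I_k(x)$ is a constant minus $N(v_{k+1}-v_k)$, and both sides equal $|v|_1^2$.

The following estimate is the core of the proof.

\begin{prop}\label{mono}
Assume \eqref{convex} and \eqref{growth}. Let $\sigma\in\R^N$ be such that the vector $\bm$ with coordinates $\bm_i=m(\sigma_i-a_i)$ lies in $X_N$. Let $f\mu$ be a probability measure with finite second moment and $\sqrt f\in H^1(\mu)$, and set $w=\nabla\log f-\sigma$. Then
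\[
-\frac1N\int\langle x-\bm,w\rangle f\,d\mu\le\frac C{\sqrt N}\int\big(1+|x-\bm|_0\big)\big(1+|w|_1\big)f\,d\mu.
\]
\end{prop}

\subsection{Hydrodynamic limit for Kawasaki dynamics}

\begin{thm}\label{main}
Assume \eqref{convex} and \eqref{growth}. Let $T>0$, and let $\zeta_0\in L^p(\T)$ have mean zero. Start the dynamics from probability measures $F_N$ on $X_N$ with
\begin{equation}\label{initial}
\Ent(F_N|\mu_{N,0})\le C_0N.
\end{equation}
Then \eqref{PDE} has a unique weak solution $\zeta$. For every $N$ and every realization of the field,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\int\|\bar x-\zeta(t)\|_{H^{-1}}^2f_t\,d\mu\le\int\|\bar x-\zeta_0\|_{H^{-1}}^2\,dF_N+C\big(N^{-1/2}+\varepsilon_N\big).
\end{equation}
The random variables $\varepsilon_N$, defined in \eqref{eps}, vanish if the field is deterministic. Almost surely, $\varepsilon_N\le C\sqrt{\log N/N}$ for all large $N$.

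In particular, suppose that $\int\|\bar x-\zeta_0\|_{H^{-1}}^2dF_N\to0$. Then, for almost every realization of the field and every $T$, the left-hand side of \eqref{rate} tends to $0$.
\end{thm}

The last assertion is Theorem 2.7 of [FM]. Other values of the mean spin reduce to this case by translating $\psi$.

\section{Proof of Proposition \ref{mono}}

For $s\in\R$, let $V(x)=\psi(x)-sx$. The Stein kernel of the measure $e^{-V}dx$ is
\begin{equation}\label{kernel}
\tau(x)=e^{V(x)}\int_x^\infty\big(y-m(s)\big)e^{-V(y)}dy=e^{V(x)}\int_{-\infty}^x\big(m(s)-y\big)e^{-V(y)}dy.
\end{equation}
It is positive and of class $C^2$, and it solves
\begin{equation}\label{stein}
V'\tau-\tau'=x-m(s).
\end{equation}
The proposition follows from two lemmas.

\begin{lem}\label{tau}
The following bounds hold uniformly in $s$ and $x$.

(i) Under \eqref{convex}, $\tau\le C$ and $m'(s)\le C$.

(ii) Under \eqref{convex} and \eqref{growth}, $(\tau')^2\le C\tau$.
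\end{lem}

\begin{lem}\label{field}
In the setting of Proposition \ref{mono}, there is a $C^1$ vector field $W:X_N\to X_N$ such that, at every point,
\[
\langle\nabla H-\sigma,W\rangle-\dv W\ge-C\sqrt N
\qquad\text{and}\qquad
|x-\bm-W|_{-1}\le\frac C{\sqrt N}\,|x-\bm|_0.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{mono}]
Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(X_N)$ takes values in $[0,1]$ and equals $1$ near the origin. Integration by parts gives
\[
\int\chi_R\langle W,w\rangle f\,d\mu=\int\chi_R\big(\langle\nabla H-\sigma,W\rangle-\dv W\big)f\,d\mu-\int\langle\nabla\chi_R,W\rangle f\,d\mu.
\]
By the second bound of Lemma \ref{field}, $W$ grows at most linearly. Letting $R\to\infty$ and using the first bound, we obtain $\int\langle W,w\rangle f\,d\mu\ge-C\sqrt N$. It remains to note that
\[
\frac1N\big|\langle x-\bm-W,w\rangle\big|\le|x-\bm-W|_{-1}|w|_1\le\frac C{\sqrt N}\,|x-\bm|_0|w|_1.\qedhere
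\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{field}]
Let $K=\lceil\sqrt N\rceil$, and cut $\{1,\dots,N\}$ into at most $K$ intervals, called blocks, of at most $K$ sites each. Let $y=x-\bm$. Write $V_i$ and $\tau_i$ for the functions $V$ and $\tau$ with parameter $s=\sigma_i-a_i$, evaluated at $x_i$. Then $\partial_iH-\sigma_i=V_i'$, and \eqref{stein} reads $V_i'\tau_i-\tau_i'=y_i$. For a block $B$, set
\[
y_B=\sum_{i\in B}y_i,\qquad\tau_B=\sum_{i\in B}\tau_i,\qquad r_B=\sum_{i\in B}\frac{\tau_i}{\tau_B}\,\tau_i'.
\]
We define, on all of $\R^N$,
\begin{equation}\label{W}
W_i=\frac{\tau_i}{\tau_B}\,y_B\qquad\text{for }i\in B.
\end{equation}
Since $\sum_iW_i=\sum_ix_i$, the field $W$ maps $X_N$ to itself. Its divergence in $X_N$ is
\[
\dv W=\sum_i\partial_iW_i-\frac1N\sum_{i,j}\partial_jW_i=\sum_i\partial_iW_i-1.
\]
On each block we have
\begin{align}
\sum_{i\in B}\big(V_i'W_i-\partial_iW_i\big)
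&=\frac{y_B}{\tau_B}\sum_{i\in B}\big(V_i'\tau_i-\tau_i'\big)+\frac{y_B}{\tau_B^2}\sum_{i\in B}\tau_i\tau_i'-1\notag\\
&=\frac{y_B(y_B+r_B)}{\tau_B}-1\ \ge\ -\frac{r_B^2}{4\tau_B}-1.\label{block}
\end{align}
Now $r_B$ is an average of the $\tau_i'$, so $r_B^2\le\max_{i\in B}(\tau_i')^2\le C\tau_B$ by Lemma \ref{tau}. Each block thus contributes at least $-C$, which proves the first bound.

For the second, observe that $y-W$ sums to zero over each block, and that $\sum_{i\in B}|W_i|=|y_B|$. Hence, for $k\in B$,
\[
I_k(y-W)^2\le\Big(\frac2N\sum_{i\in B}|y_i|\Big)^2\le\frac{4K}{N^2}\sum_{i\in B}y_i^2.
\]
Summing over $k$ and using \eqref{partial} gives
\begin{equation}\label{close}
|y-W|_{-1}\le\frac{2K}N\,|y|_0,
\end{equation}
and $K\le2\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tau}]
(i) Let $V_c(x)=\psi_c(x)-sx$. Let $\nu$ and $\nu_c$ be the probability densities proportional to $e^{-V}$ and $e^{-V_c}$; their ratio lies between $e^{-\osc\delta\psi}$ and $e^{\osc\delta\psi}$. Writing $m(s)=\int z\nu(z)dz$ in \eqref{kernel} and using antisymmetry, we get
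\begin{equation}\label{double}
\tau(x)\nu(x)=\iint_{z<x<y}(y-z)\,\nu(y)\nu(z)\,dy\,dz.
\end{equation}
On the other hand, $V_c'\nu_c=-\nu_c'$ implies
\[
\nu_c(x)=\iint_{z<x<y}\big(\psi_c'(y)-\psi_c'(z)\big)\,\nu_c(y)\nu_c(z)\,dy\,dz.
\]
Comparing the two formulas, we see that for any $\kappa>0$ and any $x$,
\begin{equation}\label{compare}
\psi_c'(y)-\psi_c'(z)\ge\kappa(y-z)\ \text{ for all }z<x<y
\quad\Longrightarrow\quad\kappa\,\tau(x)\le e^{3\osc\delta\psi}.
\end{equation}
The choice $\kappa=\lambda$ gives $\tau\le C$. Integrating \eqref{double} in $x$ shows that $\int\tau\nu$ is the variance of $\nu$, so $m'(s)\le C$.

We also record a tail bound that uses only \eqref{convex}. Choose the sign $\pm$ so that $\pm V_c'(x)\ge0$. For $h\ge0$ we have $V_c(x\pm h)-V_c(x)\ge|V_c'(x)|h+\lambda h^2/2$. As $\delta\psi$ and $\delta\psi'$ are bounded, it follows that
\begin{equation}\label{tail}
e^{V(x)-V(x\pm h)}\le Ce^{-(1+|V'(x)|)h}\qquad\text{for }h\ge0.
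\end{equation}

(ii) Let $z<x<y$ and $R=\max(|y|,|z|)\ge|x|$. On a subinterval of $[z,y]$ of length $(y-z)/4$, all points have modulus at least $R/2$. So by \eqref{growth} we may take $\kappa=\psi_c''(x)/C$ in \eqref{compare}. Together with (i), this gives $|V''\tau-1|\le C$.

Differentiating \eqref{stein}, we find
\begin{equation}\label{second}
\tau''=V'\tau'+V''\tau-1,\qquad\text{that is,}\qquad(\tau'e^{-V})'=(V''\tau-1)e^{-V}.
\end{equation}
By \eqref{stein} and (i), $\tau'$ has polynomial growth, so $\tau'e^{-V}$ vanishes at both ends of the line. We integrate \eqref{second} between $x$ and $\pm\infty$, with the sign of \eqref{tail}, and obtain
\[
|\tau'(x)|\le C\int_0^\infty e^{V(x)-V(x\pm h)}dh\le\frac C{1+|V'(x)|}.
\]
Going back to \eqref{second}, we get $|\tau''|\le C$. We conclude as in Glaeser's inequality [Gl]: since $0\le\tau(x+h)\le\tau(x)+h\tau'(x)+Ch^2/2$ for all $h\in\R$, we must have $\tau'(x)^2\le2C\tau(x)$.
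\end{proof}

\section{Proof of the hydrodynamic limit}

Apart from Proposition \ref{mono}, the proof uses four routine lemmas.
\begin{itemize}
\item In Section \ref{s:proof} we state them and deduce Theorem \ref{main}.
\item Section \ref{s:energy} contains the a priori estimates for the two dynamics.
\item Section \ref{s:discrete} contains the discretization of $\zeta$ and the averaging of the field.
\end{itemize}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

\begin{lem}\label{micro}
Under \eqref{convex} and \eqref{initial},
\[
\sup_{0\le t\le T}\int|x|_0^2f_t\,d\mu+\int_0^T\!\!\int|\nabla\log f_t|_1^2f_t\,d\mu\,dt\le C.
\]
\end{lem}

\begin{lem}\label{macro}
(i) Assume \eqref{convex}, and let $\zeta_0\in L^2$ have mean zero and satisfy $\int\tilde\varphi(\zeta_0)d\theta<\infty$. There is a unique $\zeta\in H^1(0,T;H^{-1})$ starting from $\zeta_0$ such that, for almost every $t$, the function $G=\tilde\varphi'(\zeta)$ is in $H^1(\T)$ and $\partial_t\zeta=\partial_\theta^2G$. With $D(t)=\|\partial_\theta G(t)\|_{L^2}$,
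\[
\sup_{0\le t\le T}\|\zeta(t)\|_{L^2}^2+\int_0^TD^2\,dt\le C.
\]
(ii) If moreover \eqref{growth} holds, then (i) applies to every $\zeta_0\in L^p$ of mean zero, and $\zeta$ is the unique weak solution of \eqref{PDE}.
\end{lem}

Write $G_i=G(t,i/N)$. The effect of the disorder is measured by
\begin{equation}\label{eps}
\Gamma(t)=\max_{1\le k\le N}\Big|\frac1N\sum_{i=1}^k\big(m(G_i-a_i)-\tilde m(G_i)\big)\Big|,\qquad
\varepsilon_N=\Big(\int_0^T\Gamma^2\,dt\Big)^{1/2}.
\end{equation}

\begin{lem}\label{discrete}
There are an absolutely continuous path $u:[0,T]\to X_N$ and, for almost every $t$, a vector $\sigma(t)\in\R^N$ such that $\bm=(m(\sigma_i-a_i))_i$ lies in $X_N$ and:

(i) $\dot u=-A\sigma$;

(ii) $\big|\,\|\bar x-\zeta(t)\|_{H^{-1}}-|x-u(t)|_{-1}\big|\le\frac1N\big(|x|_0+\|\zeta(t)\|_{L^2}\big)$ for all $t$ and all $x\in X_N$;

(iii) $|\sigma|_1\le D$, \ $|\bm|_0\le C(1+D)$ \ and \ $|\bm-u|_{-1}\le2\Gamma+CD/N$.
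\end{lem}

\begin{lem}\label{disorder}
Almost surely, $\varepsilon_N\le C\sqrt{\log N/N}$ for all large $N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness of $\zeta$ are given by Lemma \ref{macro}. Let
\[
\Theta(t)=\frac12\int|x-u(t)|_{-1}^2f_t\,d\mu,\qquad w=\nabla\log f_t-\sigma(t).
\]

\textbf{Step 1}: \textit{The time derivative.} By Lemma \ref{micro} and the Cauchy--Schwarz inequality, $\int_0^T\!\int(1+|x|)|\nabla f_t|\,d\mu\,dt$ is finite. A cutoff then extends \eqref{FP} to polynomials of degree two. Since $\dot u=-A\sigma$, the function $\Theta$ is absolutely continuous, and
\[
\dot\Theta=-\frac1N\int\langle x-u,\nabla f_t\rangle\,d\mu+\frac1N\int\langle x-u,\sigma\rangle f_t\,d\mu=-\frac1N\int\langle x-u,w\rangle f_t\,d\mu.
\]

\textbf{Step 2}: \textit{The upper bound.} Let $J=1+D+\big(\int|\nabla\log f_t|_1^2f_t\,d\mu\big)^{1/2}$. The first three lemmas give
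\[
\int_0^TJ^2dt\le C,\qquad\int|w|_1^2f_t\,d\mu\le J^2,\qquad\int|x-\bm|_0^2f_t\,d\mu\le CJ^2.
\]
We split $x-u=(x-\bm)+(\bm-u)$. Proposition \ref{mono} applies to the first part and Lemma \ref{discrete}(iii) to the second, so that
\[
\dot\Theta\le\frac C{\sqrt N}J^2+|\bm-u|_{-1}J\le\frac C{\sqrt N}J^2+2\Gamma J.
\]

\textbf{Step 3}: \textit{Integration in time.} By the Cauchy--Schwarz inequality,
\[
\Theta(t)\le\Theta(0)+C\big(N^{-1/2}+\varepsilon_N\big)\qquad\text{for }t\le T.
\]
By Lemma \ref{discrete}(ii) and the second moment bounds, $2\Theta(t)$ differs from $\int\|\bar x-\zeta(t)\|_{H^{-1}}^2f_t\,d\mu$ by at most $C/N$. This proves \eqref{rate}. The remaining assertions follow from \eqref{eps} and from Lemma \ref{disorder}, applied to integer values of $T$.
\end{proof}

\subsection{Auxiliary results: Energy estimates}\label{s:energy}

\begin{proof}[Proof of Lemma \ref{micro}]
With $\alpha=\lambda/8$, we have $H(x)\ge2\alpha|x|^2-CN$, and hence $\int_{X_N}e^{\alpha|x|^2-H}dx\le e^{CN}$. The parallelepiped spanned by the vectors $e_i-e_{i+1}$, $1\le i<N$, has volume $\sqrt N$ and lies in $X_N\cap[-1,1]^N$, so $Z_a\ge e^{-CN}$. Therefore $|\log Z_a|\le CN$ and $\int e^{\alpha|x|^2}d\mu_{N,a}\le e^{CN}$, uniformly in $a\in[-L,L]^N$. The entropy inequality now gives, for every probability measure $F$ on $X_N$,
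\begin{equation}\label{moment}
\alpha\int|x|^2dF\le\Ent(F|\mu_{N,a})+CN.
\end{equation}
Taking $a=0$, we get $\int|x|^2dF_N\le CN$. Consequently, for every $a$,
\[
\Ent(F_N|\mu_{N,a})=\Ent(F_N|\mu_{N,0})+\int\langle a,x\rangle\,dF_N+\log\frac{Z_a}{Z_0}\le CN.
\]
The lemma follows from \eqref{dissipation} and from \eqref{moment} with $F=f_t\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{macro}]
We use the following classical theorem [Br, Chapter III]. Let $\Phi$ be a convex, lower semicontinuous function on a Hilbert space, bounded below, with $\Phi(\zeta_0)<\infty$. Then there is a unique path $\zeta$ of class $H^1$ on $[0,T]$, starting from $\zeta_0$, such that $-\dot\zeta\in\partial\Phi(\zeta)$ almost everywhere. It satisfies $\Phi(\zeta(t))+\int_0^t\|\dot\zeta\|^2=\Phi(\zeta_0)$ for all $t$.

(i) On $H^{-1}$, let $\Phi(\xi)=\int\tilde\varphi(\xi)d\theta$ if $\xi\in L^2$, and $\Phi(\xi)=\infty$ otherwise. By Lemma \ref{tau}(i), $\tilde\varphi''\ge1/C$. The sublevel sets of $\Phi$ are thus convex, closed and bounded in $L^2$, hence weakly compact in $L^2$ and closed in $H^{-1}$. So the theorem applies.

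To identify $\partial\Phi$, write an element of $H^{-1}$ as $g''$ with $g\in H^1(\T)$, so that $\langle\xi,g''\rangle_{H^{-1}}=-\int\xi g\,d\theta$. Then $-g''\in\partial\Phi(\zeta)$ means that $\zeta$ minimizes $\int(\tilde\varphi(\xi)-g\xi)d\theta$ among functions $\xi$ of mean zero. Choose $c\in\R$ so that $\tilde m(g+c)$ has mean zero. This function minimizes $\tilde\varphi(\xi)-(g+c)\xi$ pointwise, so it is the only minimizer. Hence
\begin{equation}\label{subdiff}
-g''\in\partial\Phi(\zeta)\quad\Longleftrightarrow\quad\tilde\varphi'(\zeta)-g\text{ is constant}.
\end{equation}
This proves existence and uniqueness. The bounds follow from the energy identity, because $D=\|\partial_t\zeta\|_{H^{-1}}$.

(ii) By \eqref{growth}, $|x|^p/C-C\le\psi(x)\le C(1+|x|^p)$. The lower bound and Young's inequality give $\Lambda(s)\le C(1+|s|^q)$. The upper bound and Jensen's inequality on $[\rho-\frac12,\rho+\frac12]$ give $\Lambda(s)\ge s\rho-C(1+|\rho|^p)$. Therefore
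\begin{equation}\label{phi}
|\rho|^p/C-C\le\tilde\varphi(\rho)\le C(1+|\rho|^p),\qquad|\tilde\varphi'(\rho)|\le C(1+|\rho|^{p-1}),
\end{equation}
where the last bound follows from the upper bound on $\tilde\varphi$ by convexity. Thus $\Phi(\zeta_0)<\infty$ for $\zeta_0\in L^p$, and $\Phi(\zeta(t))\le\Phi(\zeta_0)$ yields the integrability required in Definition \ref{weak}. Finally, if $\partial_t\zeta=g''$, then \eqref{weakform} says exactly that $\tilde\varphi'(\zeta)-g$ is constant. By \eqref{subdiff}, every weak solution is the gradient flow of $\Phi$.
\end{proof}

\subsection{Auxiliary results: Discretization and averaging of the field}\label{s:discrete}

Recall that $m$ and $\tilde m$ are Lipschitz, by Lemma \ref{tau}(i).

\begin{proof}[Proof of Lemma \ref{discrete}]
Let $U(t,\cdot)$ be the primitive of $\zeta(t,\cdot)$ with mean zero, so that $\partial_tU=\partial_\theta G$. Let $U_k$ be the average of $U$ over the cell $[\frac kN,\frac{k+1}N]$. We set
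\[
u_i=N(U_i-U_{i-1}),\qquad\sigma_i=G_i+c,
\]
where $c=c(t)$ is the unique number for which $\sum_im(G_i+c-a_i)=0$.

(i) We have $\dot U_k=N(G_{k+1}-G_k)$, which gives $\dot u=-A\sigma$.

(ii) On the $k$-th cell, the primitive $\int_0^\theta\bar x$ differs from $I_k(x)$ by at most $|x_{k+1}|/N$, and $U$ differs from $U_k$ by at most the integral of $|\zeta|$ over the cell. So a primitive of $\bar x-\zeta$ is within $L^2$ distance $\frac1N(|x|_0+\|\zeta\|_{L^2})$ of the step function with values $I_k(x)-U_k=I_k(x-u)-U_0$. By \eqref{partial}, the distance from this step function to the constants is $|x-u|_{-1}$.

(iii) The bound $|\sigma|_1\le D$ is the Cauchy--Schwarz inequality on each cell. Since the $\bm_i$ sum to zero,
\[
|\bm|_0\le\max_{i,j}|\bm_i-\bm_j|\le C(L+\osc G)\le C(1+D).
\]
Next, $u_i$ is a weighted average of $\zeta=\tilde m(G)$ over $[\frac{i-1}N,\frac{i+1}N]$. Thus $|u_i-\tilde m(G_i)|$ is at most $C$ times the integral of $|\partial_\theta G|$ over this interval, and $\sum_i|u_i-\tilde m(G_i)|\le CD$. With $\bm^0_i=m(G_i-a_i)$, it follows that
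\[
\max_k|I_k(\bm^0-u)|\le\Gamma+CD/N.
\]
All coordinates of $\bm-\bm^0$ have the sign of $c$, and $I_N(\bm)=I_N(u)=0$. Therefore
\[
|I_k(\bm-\bm^0)|\le|I_N(\bm-\bm^0)|=|I_N(\bm^0-u)|.
\]
Adding the last two estimates and using \eqref{partial} gives the bound on $|\bm-u|_{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disorder}]
The function $G$ is deterministic. For fixed $t$, the summands in \eqref{eps} are therefore independent and centered, and they are bounded by $b=2L\sup m'$. By Hoeffding's inequality [Ho], each of the $N$ normalized partial sums exceeds $r$ in absolute value with probability at most $2e^{-Nr^2/(2b^2)}$. Integrating this tail bound and summing over $k$ gives $\E\,e^{N\Gamma(t)^2/(4b^2)}\le3N$. By Jensen's inequality in time, $\E\,e^{N\varepsilon_N^2/(4b^2T)}\le3N$. Hence
\[
\mathbb P\big(\varepsilon_N^2>12\,b^2T\,N^{-1}\log N\big)\le3N^{-2},
\]
and the Borel--Cantelli lemma applies.
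\end{proof}

\appendix

\section{Removing the growth assumption}

This appendix is not needed for Theorem \ref{main}. It shows that \eqref{growth} can be dropped, at the price of a slower rate.

\begin{thm}\label{general}
Assume only \eqref{convex} and \eqref{initial}, and let $\zeta_0$ and $\zeta$ be as in Lemma \ref{macro}(i). Then \eqref{rate} holds with $N^{-1/3}$ in place of $N^{-1/2}$, and with the same almost sure bound on $\varepsilon_N$.

If $\psi(x)\le C(1+|x|^p)$, this applies to every $\zeta_0\in L^p$ of mean zero, and $\zeta$ is the unique weak solution in the sense of Definition \ref{weak}.
\end{thm}

\begin{proof}
In the proof of \eqref{rate}, assumption \eqref{growth} entered only through Lemma \ref{field}. It is enough to construct a $C^1$ field $W:X_N\to X_N$ with
\begin{equation}\label{field2}
\langle\nabla H-\sigma,W\rangle-\dv W\ge-CN^{1/3},\qquad|y-W|_{-1}\le CN^{-1/3}(1+|y|_0),
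\end{equation}
where $y=x-\bm$. Proposition \ref{mono} then holds with $N^{-1/3}$ in place of $N^{-1/2}$, by the same proof. We keep the notation of Section 3, but now use $M\le\lceil N^{1/3}\rceil$ blocks of at most $K=\lceil N^{2/3}\rceil$ sites.

\textbf{Step 1}: \textit{The vector field.} Inserting \eqref{tail} into one of the two formulas \eqref{kernel} gives $(1+|V'(x)|)\tau(x)\le C(1+|x-m(s)|)$. By \eqref{stein}, $|\tau_i'|\le C(1+|y_i|)$. So, for a suitable $C_1\ge1$,
\[
|r_B|\le R_B:=C_1\Big(1+\sum_{i\in B}y_i^2\Big)^{1/2}.
\]
The term $y_B(y_B+r_B)$ in \eqref{block} can be negative only if $|y_B|<R_B$, and we switch the field off on such blocks. Fix $\phi\in C^1(\R)$ vanishing on $(-\infty,0]$, with $0\le\phi'\le1$ and $\phi(t)\ge t-1$. Set
\[
P_B=\phi(y_B-R_B),\qquad Q_B=\phi(-y_B-R_B),\qquad P=\sum_BP_B,\qquad Q=\sum_BQ_B,
\]
\[
g_B=\frac{2(P_BQ-Q_BP)}{1+P+Q},\qquad W_i=\frac{\tau_i}{\tau_B}\,g_B\quad\text{for }i\in B.
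\]
Then $\sum_iW_i=0$ on all of $\R^N$, so $W$ is tangent to $X_N$ and $\dv W=\sum_i\partial_iW_i$.

\textbf{Step 2}: \textit{The first bound.} The computation \eqref{block} becomes
\[
\sum_{i\in B}\big(V_i'W_i-\partial_iW_i\big)=\frac{g_B(y_B+r_B)}{\tau_B}-\sum_{i\in B}\frac{\tau_i}{\tau_B}\,\partial_ig_B.
\]
The first term is nonnegative, since $g_B>0$ forces $y_B>R_B$ and $g_B<0$ forces $y_B<-R_B$. For $i\in B$, the variable $x_i$ enters $g_B$ only through $P_B$ and $Q_B$, and $|\partial_iP_B|,|\partial_iQ_B|\le1+C_1$. Moreover,
\[
\frac{\partial g_B}{\partial P_B}=\frac{2(Q-Q_B)-g_B}{1+P+Q}
\]
is at most $4$ in absolute value, and the same holds for $\partial g_B/\partial Q_B$. So each block contributes at least $-C$.

\textbf{Step 3}: \textit{The second bound.} We have $|y_B-(P_B-Q_B)|\le2R_B$. Since $\sum_By_B=0$, this implies $|P-Q|\le2\sum_BR_B$. Also,
\[
\sum_B\big|g_B-(P_B-Q_B)\big|=\sum_B\frac{|P_B(Q-P-1)-Q_B(P-Q-1)|}{1+P+Q}\le1+|P-Q|.
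\]
Hence $\sum_B|y_B-g_B|\le5\sum_BR_B\le C\sqrt{MN}\,(1+|y|_0)$. We compare $W$ with the field \eqref{W}, which satisfies \eqref{close}, and use \eqref{partial}:
\[
|y-W|_{-1}\le\frac{2K}N|y|_0+\frac1N\sum_B|y_B-g_B|\le CN^{-1/3}(1+|y|_0).
\]
This proves \eqref{field2}.

\textbf{Step 4}: \textit{The class of the solution.} If $\psi\le C(1+|x|^p)$, the two upper bounds in \eqref{phi} still hold. In view of the proof of Lemma \ref{macro}(ii), we only need to show that $\|\zeta(t)\|_{L^p}\le\|\zeta_0\|_{L^p}$. Let $h>0$, let $\xi_0\in L^p$ have mean zero, and let $\xi=(\mathrm{id}+h\,\partial\Phi)^{-1}\xi_0$. By \eqref{subdiff}, $\xi-hg''=\xi_0$ with $g=\tilde\varphi'(\xi)\in H^1$. We test this equation with $|\xi|^{p-2}\xi$, which is a nondecreasing $C^1$ function of $g$. This gives $\int|\xi|^p\le\int\xi_0|\xi|^{p-2}\xi$, and so $\|\xi\|_{L^p}\le\|\xi_0\|_{L^p}$. The claim now follows from the exponential formula $\zeta(t)=\lim_n(\mathrm{id}+\frac tn\partial\Phi)^{-n}\zeta_0$ in $H^{-1}$ [Br, Chapter IV] and from the weak lower semicontinuity of the $L^p$ norm.
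\end{proof}

\bigskip
\textbf{Bibliography}

\begin{itemize}
\item {[ABBN]} S. Artstein, K. Ball, F. Barthe and A. Naor, Solution of Shannon's problem on the monotonicity of entropy. \textit{J. Amer. Math. Soc.} \textbf{17} (2004), 975--982.

\item {[BGL]} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\item {[Br]} H. Brezis, \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\item {[CY]} C.-C. Chang and H.-T. Yau, Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium. \textit{Comm. Math. Phys.} \textbf{145} (1992), 209--234.

\item {[DMOW]} D. Dizdar, G. Menz, F. Otto and T. Wu, The quantitative hydrodynamic limit of the Kawasaki dynamics. arXiv:1807.09850. Companion paper: Toward a quantitative theory of the hydrodynamic limit. arXiv:1807.09857.

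\item {[FM]} M. Fathi and G. Menz, Hydrodynamic limit for conservative spin systems with super-quadratic, partially inhomogeneous single-site potential. arXiv:1405.3327.

\item {[Fr]} J. Fritz, On the hydrodynamic limit of a one-dimensional Ginzburg--Landau lattice model. The a priori bounds. \textit{J. Stat. Phys.} \textbf{47} (1987), 551--572.

\item {[Gl]} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable. \textit{Ann. Inst. Fourier} \textbf{13} (1963), 203--210.

\item {[GOVW]} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009), 302--351.

\item {[GPV]} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions. \textit{Comm. Math. Phys.} \textbf{118} (1988), 31--59.

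\item {[Ho]} W. Hoeffding, Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\item {[KMN]} Y. Kwon, G. Menz and K. Nam, Hydrodynamic limit of the Kawasaki dynamics on the 1D-lattice with strong, finite-range interaction. arXiv:2010.01266.

\item {[MM]} A. Menegaki and C. Mouhot, A consistence-stability approach to hydrodynamic limit of interacting particle systems on lattices. arXiv:2212.00079.

\item {[MO]} G. Menz and F. Otto, Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential. \textit{Ann. Probab.} \textbf{41} (2013), 2182--2224.

\item {[Sa]} A. Saumard, Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. arXiv:1804.03926.

\item {[St]} C. Stein, \textit{Approximate Computation of Expectations}. IMS Lecture Notes--Monograph Series \textbf{7}, 1986.

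\item {[Y]} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models. \textit{Lett. Math. Phys.} \textbf{22} (1991), 63--80.
\end{itemize}

\end{document}
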